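\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
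\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vmin}{V_{\min}}
\newcommand{\sq}{\langle\mu\rangle}

\begin{document}

\title{Mackey analogy through spherical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that the Mackey bijection, between the tempered dual of a real reductive group and the unitary dual of its Cartan motion group, is realized by one-parameter families of twisted $\D$-modules on the flag variety. We give a short proof of this theorem. It rests on the fact that the spherical function of a minimal $K$-type is a polynomial in the parameter.
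\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper contains a short proof of a theorem of Yu (\cite{Yu}), which obtains the Mackey bijection of a real reductive group by letting twisted $\D$-modules degenerate. We keep the families that Yu constructed, and we replace the argument that identifies their limits.

A real reductive group $G_\R$ with Cartan decomposition $\g_\R=\fk_\R\oplus\fs_\R$ contracts to its \emph{Cartan motion group} $G_{\R,0}=K_\R\ltimes\fs_\R$. Mackey (\cite{Mackey}) noticed that representations of the two groups tend to be described by the same parameters. Higson turned this into a bijection for complex groups (\cite{Higson1}, \cite{Higson2}). Afgoustidis (\cite{Afg1}) then constructed a bijection between the tempered dual of $G_\R$ and the unitary dual of $G_{\R,0}$ in general. Following Yu, we call it the \emph{Mackey-Higson-Afgoustidis (MHA) bijection}.

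Yu's construction, first carried out for $SL(2,\R)$ in \cite{TYY}, starts from a standard Harish-Chandra sheaf whose sections form an irreducible tempered module. One divides the continuous parameter by $t$ and takes the subfamily generated by the minimal $K$-types. The theorem says that the limit at $t=0$ has an irreducible quotient which is the MHA partner of the original module. The proof in \cite{Yu} uses distinguished $K$-orbits, a description of minimal $K$-types along $\mathbb{P}^1$-fibrations of the flag variety, an induction theorem for $\D$-modules on partial flag varieties, and the comparison of $\D$-modules with cohomological and real parabolic induction.

We argue as follows. A minimal $K$-type occurs only once, so it has a spherical function. This function determines the irreducible subquotient containing the $K$-type, and it is a polynomial in $t$. For real $t>0$ the subquotient is tempered, so it has a Mackey datum. After rescaling there are only countably many possible data, and one of them must occur infinitely often. The polynomial therefore equals that of a parabolically induced family, whose limit can be read off in the compact picture. Finally, evaluating symbols at one covector maps the limit to a semisimple module, and this turns the subquotient into a quotient. The main result is Theorem \ref{thm:main}. In \S\ref{subsec:sections} we check that our quotient is the space of sections by which it is described in \cite{Yu}.

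The representation theory we quote is stated in Sections \ref{sec:MHA} and \ref{sec:sheaves}, and none of it involves a deformation. It consists of the MHA bijection and its behavior on minimal $K$-types, the geometric classification of tempered modules, and the result of Chang that is needed to define the family. No result of \cite{Yu} is used.

Several ingredients have a history. That a spherical function determines an irreducible module goes back to Harish-Chandra (\cite{HC}). The contraction of principal series is due to Dooley and Rice (\cite{DR}). Following a minimal $K$-type through the contraction is the method of Higson (\cite{Higson1}, \cite{Higson2}) and of Afgoustidis (\cite{Afg2}, \cite{Afg3}), who proved analytically that its matrix coefficients converge. Algebraic families were introduced in \cite{BHS} and applied to the bijection for $SL(2,\R)$ in \cite{Subag}. The closest recent work is that of Gaudillot-Estrada (\cite{GE}). He develops parabolic induction over $\C[t]$ and, using Delorme's generalized Harish-Chandra homomorphisms, recovers the bijection of admissible duals from the primitive spectrum of a deformed Hecke algebra. Our Proposition \ref{prop:rigid} can be viewed as a small part of that picture. The counting argument proves it without any structure theory of Hecke algebras.

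\smallskip
{\bf Notations.} Real groups and Lie algebras carry the subscript $\R$, and their complexifications do not. Representations are identified with their modules of $K$-finite vectors. The $\mu$-isotypic part of a $K$-module $A$ is $A_\mu$. For a $\C[t]$-module $F$ we put $F|_s=F/(t-s)F$.

\section{The bijection of Mackey, Higson and Afgoustidis}\label{sec:MHA}

As in \cite{Chang} and \cite{Yu}, $G$ is a connected reductive algebraic group over $\R$, and $G_\R$ has finite index in its group of real points. Fix a Cartan involution $\theta$, with maximal compact subgroup $K_\R$ and decomposition $\g=\fk\oplus\fs$, and put $\g_0=\fk\ltimes\fs$. Fix also a maximal abelian subspace $\fa_\R\subset\fs_\R$. An invariant form identifies $\g$ with $\g^*$, so that $\fa^*\subset\fs^*\subset\g^*$. The norm of a $K$-type $\mu$ with a highest weight $\eta$ is $|\mu|=|\eta+2\rho_c|$, where $\rho_c$ is the half sum of the positive roots of $\fk$. A $K$-type of a module is \emph{minimal} if it has the least norm among the $K$-types of that module.

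\subsection{The motion group}

Let $\chi\in\fs_\R^*$ have stabilizer $K^\chi$ in $K$, and let $A$ be an algebraic $K^\chi$-module. We write $\Ind_\chi A$ for the space of regular functions $f:K\to A$ with $f(km)=m^{-1}f(k)$ for $m\in K^\chi$. It is a $(\g_0,K)$-module, on which $K$ acts by left translation and $Y\in\fs$ acts by
\begin{equation}\label{eq:mult}
 (m_\chi(Y)f)(k)=i\chi(\Ad(k^{-1})Y)\,f(k).
\end{equation}

\begin{lemma}\label{lem:ss}
The submodules of $\Ind_\chi A$ are the $\Ind_\chi A'$ for $K^\chi$-submodules $A'\subset A$. The submodule generated by a $K$-stable subspace $B$ corresponds to $A'=\{f(1):f\in B\}$. In particular $\Ind_\chi A$ is semisimple.
\end{lemma}

\begin{proof}
The orbit of the semisimple element $\chi$ is closed (\cite{KR}), so $S\fs$ acts through a surjection onto $\C[K/K^\chi]$. Submodules are thus equivariant quasi-coherent subsheaves of a homogeneous bundle on the affine variety $K/K^\chi$. These correspond to their fibers at the base point. The last assertion holds because $K^\chi$ is reductive.
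\end{proof}

A \emph{Mackey datum} is a pair $\delta=(\chi,\sigma)$ with $\sigma$ an irreducible $K^\chi$-module. The modules $M_0(\delta)=\Ind_\chi\sigma$ make up the unitary dual of $G_{\R,0}$. After conjugating by $K_\R$ we may always assume that $\chi\in\fa_\R^*$.

\subsection{The reductive group}

The centralizer $L_\R$ of $\chi$ in $G_\R$ has maximal compact subgroup $K^\chi_\R$, and is the Levi factor of a parabolic subgroup $L_\R U_\R$.

\begin{theorem}[Vogan, \cite{Vogan}; see \S3.1 of \cite{Afg1}]\label{thm:Vogan}
An irreducible tempered representation of $L_\R$ with real infinitesimal character has a single minimal $K^\chi$-type, which occurs once. Each irreducible $K^\chi$-module $\sigma$ arises in this way from exactly one such representation $E(\sigma)$.
\end{theorem}

Put $M(\delta)=\Ind_{L_\R U_\R}^{G_\R}(E(\sigma)\otimes e^{i\chi})$, with normalized induction. As a $K$-module this is $\Ind_{K^\chi}^K E(\sigma)$. The imaginary part of its infinitesimal character is the Weyl group orbit of $\chi$.

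\begin{theorem}[Afgoustidis, \cite{Afg1}, \S3.2 and Proposition 4.1]\label{thm:MHA}
\leavevmode
\begin{enumerate}
\item Each $M(\delta)$ is irreducible and tempered, and $M(\delta)\leftrightarrow M_0(\delta)$ is a well-defined bijection between the tempered dual of $G_\R$ and the unitary dual of $G_{\R,0}$.
\item Each minimal $K$-type of $M(\delta)$ occurs in $M(\delta)$ exactly once, and occurs in $M_0(\delta)$.
\end{enumerate}
\end{theorem}

The paper \cite{Afg1} is written for the full group of real points. The results it is deduced from hold for linear groups with abelian Cartan subgroups, and we use it, as \cite{Yu} does, for subgroups of finite index.

\begin{remark}
Part (2) is a quick consequence of Vogan's theory (\cite{Vogan}, Chapters 5 and 6). That theory gives multiplicity one. It also gives a second norm $\|\cdot\|$ on $K$-types such that, in an irreducible tempered module of infinitesimal character $\Lambda$, one has $\|\mu\|\geq|\re\Lambda|$ with equality exactly for the minimal $K$-types. Now a minimal $K$-type $\mu$ of $M(\chi,\sigma)$ lies in $\Ind_{K^\chi}^K\tau$ for some $\tau\subset E(\sigma)$, and hence in $M(\chi,\tau)$. Thus $\|\sigma\|=\|\mu\|\geq\|\tau\|$, which forces $\tau=\sigma$.
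\end{remark}

\section{Background on Harish-Chandra sheaves}\label{sec:sheaves}

\subsection{Standard sheaves}

We refer to \cite{BB}, \cite{HMSW1} and \cite{Chang} for this subsection. Let $X$ be the flag variety, $\fb_x$ the Borel subalgebra at $x\in X$, and $\fn_x$ its nilradical. Let $\fh=\fb_x/\fn_x$ be the abstract Cartan algebra. The positive roots are those in $\g/\fb_x$, and $\rho$ is their half sum. Real and imaginary parts in $\fh^*$ refer to the real span of the characters.

Let $\fb^\circ\subset\g^\circ=\OO_X\otimes\g$ be the bundle of Borel subalgebras. For $\lambda\in\fh^*$, the sheaf $\D_\lambda$ is the enveloping algebra of the Lie algebroid $\g^\circ$ modulo the relations $b=(\lambda-\rho)(b)$ for $b\in\fb^\circ$. Sections of a $\D_\lambda$-module have infinitesimal character $\lambda$. We call $\lambda$ \emph{dominant} if $\re\langle\lambda,\alpha^\vee\rangle\geq0$ for all positive roots $\alpha$. In that case $\D_\lambda$-modules have no higher cohomology, and $\Gamma(X,-)$ sends irreducible objects to irreducible modules or to zero.

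Let $j:Q\to X$ be the inclusion of a $K$-orbit; it is an affine map. Choose $x\in Q$ such that $\fb_x$ contains a $\theta$-stable Cartan subalgebra $\fc$ defined over $\R$ (\cite{Matsuki}). Through $\fc\cong\fh$ we obtain an involution $\theta_Q$ of $\fh$ that depends only on $Q$. Write $\lambda=\lambda_++\lambda_-$ with $\theta_Q\lambda_\pm=\pm\lambda_\pm$. Let $\phi$ be a $K$-equivariant line bundle on $Q$ such that $\fk\cap\fb_x$ acts on its fiber by $\lambda-\rho$. This compatibility condition involves only $\lambda_+$, and it forces $\lambda_+$ to be real.

Let $N_Q$ be the normal bundle of $Q$ and put $\varphi=\phi\otimes\det N_Q$. The \emph{standard sheaf} is the direct image
\begin{equation}\label{eq:standard}
 \I(\lambda,Q,\phi)=j_*\Big(\big(j^{-1}\D_\lambda\otimes_{j^{-1}\OO_X}\varphi\big)\big/\big(D\xi\otimes v-D\otimes\xi v:\ \xi\in\fk\big)\Big),
\end{equation}
and $M(\lambda,Q,\phi)=\Gamma(X,\I(\lambda,Q,\phi))$. Suppose that $\eta_1,\dots,\eta_c\in\g$ give a frame of $N_Q$ near a point of $Q$. There, every section is uniquely a finite sum $\sum_\beta\eta^\beta\otimes v_\beta$ over ordered monomials, with $v_\beta\in\varphi$. In particular $\Gamma(Q,\varphi)\subset M(\lambda,Q,\phi)$.

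The standard sheaf has a unique irreducible Harish-Chandra subsheaf $\LL(\lambda,Q,\phi)$. It has finite length, and its composition factors are sheaves $\LL(\lambda,Q',\phi')$ with $Q'\subset\overline Q$.

\subsection{Tempered modules and minimal $K$-types}

We call $(\lambda,Q,\phi)$ \emph{basic} if $\lambda$ is dominant and $\lambda_-$ is imaginary. Then $\lambda_+=\re\lambda$.

\begin{theorem}[\cite{Chang}, \cite{HMSW2}]\label{thm:class}
If $(\lambda,Q,\phi)$ is basic and $\Gamma(X,\LL(\lambda,Q,\phi))\neq0$, then $M(\lambda,Q,\phi)$ is irreducible and tempered. Every irreducible tempered module is obtained in this way.
\end{theorem}

\begin{theorem}[\cite{Chang}, \S8]\label{thm:Chang}
For dominant $\lambda$, the minimal $K$-types of $M(\lambda,Q,\phi)$ lie in $\Gamma(Q,\varphi)$.
\end{theorem}

We need the following well-known extension of Theorem \ref{thm:class}.

\begin{lemma}\label{lem:tempered}
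If $(\lambda,Q,\phi)$ is basic, then all composition factors of $M(\lambda,Q,\phi)$ are tempered.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:class} it suffices to show that $\theta_{Q'}$ fixes $\lambda_+=\re\lambda$ for every orbit $Q'\subset\overline Q$. For $y\in X$, let $\fq_y\supset\fb_y$ be the parabolic subalgebra whose Levi roots are those orthogonal to $\lambda_+$. Then $\lambda_+$ defines a character $\lambda_y$ of $\fq_y$. By dominance, the roots of $\fq_y$ are the $\alpha$ with $\langle\lambda_+,\alpha\rangle\leq0$. Using a $\theta$-stable Cartan subalgebra of $\fb_y$, we see that $\theta_{K\cdot y}$ fixes $\lambda_+$ if and only if $\theta$ fixes the pair $(\fq_y,\lambda_y)$. The latter condition is closed in $y$ and holds on $Q$.
\end{proof}

\section{Deformation to the motion group}\label{sec:deform}

\subsection{Families and their spherical functions}

Let $\g_t=\fk[t]\oplus t\fs[t]\subset\g[t]$. Its fiber at $s\neq0$ is identified with $\g$ by evaluation, and its fiber at $0$ is $\g_0$. A \emph{family}, or $(\g_t,\mathcal K)$-module with $\mathcal K=K\times\C$, is a $\C[t]$-module with compatible $\C[t]$-linear actions of $\g_t$ and of the algebraic group $K$.

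Let $A$ be a $(\g,K)$-module or a $(\g_0,K)$-module in which $\mu$ occurs exactly once, and write $\U$ for the relevant enveloping algebra. Let $p_\mu:A\to A_\mu$ be the isotypic projection. The \emph{spherical function} of $A$ is
\[
 \Phi_A:\U\to\End(\mu),\qquad \Phi_A(u)=p_\mu\circ u|_{A_\mu}.
\]
By Schur's lemma it does not depend on the identification $A_\mu\cong\mu$. It does not change on passing to a subquotient that contains $\mu$. One such subquotient is irreducible, namely $\U A_\mu$ modulo the sum of its submodules not containing $\mu$. We denote it by $A\sq$.

\begin{lemma}[cf.\ \cite{HC}]\label{lem:spherical}
The function $\Phi_A$ and the isomorphism class of $A\sq$ determine each other. In particular, every irreducible subquotient of $A$ that contains $\mu$ is isomorphic to $A\sq$.
\end{lemma}

\begin{proof}
Let $A$ be irreducible. The map $\U\otimes\mu\to A$ is onto, and commutes with left multiplication by $\U$ and with the diagonal action of $K$. The vectors $a\in A$ with $p_\mu(\U a)=0$ form a proper submodule, so they vanish. Hence $\sum u_n\otimes v_n$ lies in the kernel if and only if $\sum\Phi_A(uu_n)v_n=0$ for all $u\in\U$.
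\end{proof}

If $F$ is a family with $F_\mu\cong\mu[t]$, the same formula defines $\Phi_F:\U\g_t\to\End(\mu)[t]$. Its specialization at any $s\in\C$ is the spherical function of $F|_s$. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:rigid}
Let $F$ be a family with $F_\mu\cong\mu[t]$, and let $\nu\in\fh^*$ be real. Suppose that
\begin{enumerate}
\item $F|_1\cong M(\delta)$, and $\mu$ is a minimal $K$-type of this module;
\item for every real $s>0$ the module $F|_s\sq$ is tempered, and its infinitesimal character has imaginary part $\nu/s$.
\end{enumerate}
Then $F|_0\sq\cong M_0(\delta)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:MHA}(1) we can write $F|_s\sq\cong M(\chi_s/s,\sigma_s)$ with $\chi_s\in\fa_\R^*$. By (2), $\chi_s$ lies in the Weyl group orbit of $\nu$, which is finite. So there are countably many possible pairs $(\chi_s,\sigma_s)$, while there are uncountably many $s$. Let $(\chi,\sigma)$ be a pair that occurs for infinitely many $s$.

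In the compact picture, all the modules $M(\chi/s,\sigma)$ with $s>0$ act on one space $I=\Ind_{K^\chi}^KE(\sigma)$, in which $\mu$ occurs once. For $Y\in\fs$, one computes $(Yf)(k)$ by splitting $\Ad(k^{-1})Y$ along $\g=\fk\oplus(\fl\cap\fs)\oplus\fu$. The parameter $s$ enters only through the value of $i\chi/s$ on the middle component, and $\chi$ vanishes on the other two components. Hence $Y$ acts by
\[
 s^{-1}m_\chi(Y)+B(Y),
\]
where $m_\chi$ is as in \eqref{eq:mult} and $B(Y)$ does not depend on $s$. Let $tY$ act on $P=I[t]$ by $m_\chi(Y)+tB(Y)$. This defines a family, because the required relations are polynomial in $t$ and hold for $t>0$. Its fibers are
\[
 P|_s=M(\chi/s,\sigma)\quad(s>0),\qquad P|_0=\Ind_\chi E(\sigma)\supset M_0(\chi,\sigma).
\]

For each $u\in\U\g_t$, the polynomials $\Phi_F(u)$ and $\Phi_P(u)$ agree at infinitely many points. Therefore $\Phi_F=\Phi_P$. At $t=1$, Lemma \ref{lem:spherical} gives $M(\delta)\cong M(\chi,\sigma)$. By Theorem \ref{thm:MHA} we then have $M_0(\delta)\cong M_0(\chi,\sigma)$, and this module contains $\mu$. At $t=0$, Lemma \ref{lem:spherical} gives $F|_0\sq\cong P|_0\sq=M_0(\chi,\sigma)$.
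\end{proof}

\subsection{Families of Harish-Chandra sheaves}

From now on $(\lambda,Q,\phi)$ is basic and $V=M(\lambda,Q,\phi)$ is irreducible. By Lemma \ref{lem:tempered} it is tempered, so $V\cong M(\delta)$ for some $\delta$. Let $\Vmin\subset\Gamma(Q,\varphi)$ be the sum of its minimal $K$-types (Theorem \ref{thm:Chang}). Put $\lambda_s=\lambda_++\lambda_-/s$ for $s\neq0$. The triple $(\lambda_s,Q,\phi)$ is basic for every real $s>0$.

We recall the construction of \cite{Yu}. In the enveloping algebra of the Lie algebroid $t\g^\circ[t]$ over $\OO_X[t]$, write $\hat Y$ for the generator $tY$, where $Y\in\g^\circ$. Thus $[\hat Y,f]=t\,Y(f)$ and $[\hat Y,\hat Y']=t\,\widehat{[Y,Y']}$. Let $\D_t$ be the quotient of this algebra by the relations
\begin{equation}\label{eq:rel}
 \hat b=t(\lambda_+-\rho)(b)+\lambda_-(b),\qquad b\in\fb^\circ.
\end{equation}
On $Q$ we form the $K$-equivariant sheaf
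\begin{equation}\label{eq:J}
 \J=\big(j^{-1}\D_t\otimes_{j^{-1}\OO_X}\varphi\big)\big/\big(D\hat\xi\otimes v-tD\otimes\xi v:\ \xi\in\fk\big).
\end{equation}
For $s\neq0$, the substitution $\hat Y\mapsto sY$ identifies $\D_t|_s$ with $\D_{\lambda_s}$, and $\J|_s$ with $j^{-1}\I(\lambda_s,Q,\phi)$.

Complete $\eta_1,\dots,\eta_c$ to a local frame of $TX$ by elements of $\fk$. Reorder monomials so that these elements stand on the right, and apply \eqref{eq:rel} and \eqref{eq:J}. This writes every local section of $\J$ as $\sum\hat\eta^\beta\otimes v_\beta$ with $v_\beta\in\varphi[t]$. The expression is unique, since it is unique at every $s\neq0$. So $\J$ is torsion-free over $\C[t]$, and the order of operators gives a $K$-stable filtration with
\begin{equation}\label{eq:filt}
 \J_0=\varphi[t],\qquad \J_n/\J_{n-1}\cong(S^nN_Q\otimes\varphi)[t].
\end{equation}

\begin{definition}[\cite{Yu}]
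Let $\I^\flat$ be the $\D_t$-submodule of $j_*\J$ generated by $\Vmin$. Put
\[
 M(\lambda_t,Q,\phi)=\Gamma(X,\I^\flat),\qquad \widetilde M_0(\lambda,Q,\phi)=\Gamma(X,\I^\flat/t\I^\flat).
\]
\end{definition}

In \cite{Yu} the sheaves $j_*\J$ and $\I^\flat$ are called $i_\sharp\phi$ and $i_\flat\phi$. We abbreviate the two spaces to $F$ and $\widetilde M_0$. With $tY\in t\fs$ acting as $\hat Y$, the first is a family and the second is a $(\g_0,K)$-module. Since $\I^\flat$ is torsion-free, $F|_0$ is a submodule of $\widetilde M_0$.

\begin{lemma}\label{lem:family}
\leavevmode
\begin{enumerate}
\item Every $F_\mu$ is a free $\C[t]$-module of finite rank, and $F|_1\cong V$.
\item If $\mu$ is a minimal $K$-type of $V$, then $F_\mu=V_\mu[t]$, and $F|_s\sq$ is a subquotient of $M(\lambda_s,Q,\phi)$ for all $s\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\Gamma(Q,\J)$ and $H^n=\Gamma(Q,\J_n)$, so that $F\subset H=\bigcup_n H^n$. Left exactness of $\Gamma$ gives $H|_s\subset M(\lambda_s,Q,\phi)$ for $s\neq0$. By \eqref{eq:filt} and Frobenius reciprocity, $H^n_\mu$ is finitely generated and hence free. By \eqref{eq:filt} again, $H/H^n$ is torsion-free. So $H^n_\mu|_1$ embeds in $V_\mu$, and $H^n_\mu$ has rank at most $\dim V_\mu$. Two members of the chain $(H^n_\mu)_n$ with the same rank are equal. Therefore $H_\mu$ and its submodule $F_\mu$ are free of rank at most $\dim V_\mu$.

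The map $F|_1\to V$ is onto, because its image contains $\Vmin$ and $V$ is irreducible. By the bound on ranks it is an isomorphism.

If $\mu$ is minimal, then $H^0_\mu=V_\mu[t]$ already has the largest possible rank. So $H_\mu=V_\mu[t]=F_\mu$. The map $F|_s\to M(\lambda_s,Q,\phi)$ is the identity on $V_\mu\subset\Gamma(Q,\varphi)$, so its image contains $\mu$. The last claim now follows from Lemma \ref{lem:spherical}.
\end{proof}

\subsection{The fiber at zero}

Regard $\lambda_-$ as a linear form on $\fc$, and extend it by zero on the root spaces. The result is $i\chi$ for some $\chi\in\fs_\R^*$. Let $j_Z:Z\to X$ be the inclusion of $Z=K^\chi\cdot x\subset Q$. For each $z\in Z$, the form $i\chi$ restricts to the character $\lambda_-$ of $\fb_z$. Hence
\[
 t\mapsto0,\qquad f\mapsto f|_Z,\qquad \hat Y\mapsto i\chi(Y)
\]
respects the commutation relations and \eqref{eq:rel}, and defines a homomorphism $\varepsilon:\D_t\to j_{Z*}\OO_Z$. Since $\chi$ vanishes on $\fk$, the formula $e(D\otimes v)=\varepsilon(D)\,v|_Z$ respects the relations in \eqref{eq:J}. We obtain a $K^\chi$-equivariant map $e:j_*\J\to j_{Z*}(\varphi|_Z)$ that kills multiples of $t$.

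Let $V_Z=e(\Vmin)$ be the space of restrictions to $Z$ of sections in $\Vmin$. It is nonzero, because $\Vmin$ is $K$-stable and $K$ is transitive on $Q$. The image $\V=e(\I^\flat)$ is the $\OO_X$-submodule of $j_{Z*}(\varphi|_Z)$ generated by $V_Z$. Since $e(\hat Ym)=i\chi(Y)e(m)$, the map
\[
 r:\widetilde M_0\to\Ind_\chi\Gamma(X,\V),\qquad r(m)(k)=e(k^{-1}m),
\]
is a homomorphism of $(\g_0,K)$-modules. We set
\[
 M_0(\lambda,Q,\phi)=\Ind_\chi V_Z .
\]
By Lemma \ref{lem:ss}, this is the submodule generated by $r(\Vmin)$. We can now prove the main result. By Theorem \ref{thm:class}, it applies to every irreducible tempered module.

\begin{theorem}[Yu]\label{thm:main}
Let $(\lambda,Q,\phi)$ be basic, with $M(\lambda,Q,\phi)$ irreducible. Then $M(\lambda_t,Q,\phi)$ is a flat $(\g_t,\mathcal K)$-module whose fiber at $t=1$ is $M(\lambda,Q,\phi)$. The $(\g_0,K)$-module $M_0(\lambda,Q,\phi)$ is irreducible, and it is a quotient both of $\widetilde M_0(\lambda,Q,\phi)$ and of the fiber of $M(\lambda_t,Q,\phi)$ at $t=0$. The correspondence
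\[
 M(\lambda,Q,\phi)\longleftrightarrow M_0(\lambda,Q,\phi)
\]
is the MHA bijection. In particular, it depends only on the module $M(\lambda,Q,\phi)$ and not on the triple that realizes it.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:family}(1). Let $\mu$ be any minimal $K$-type of $V\cong M(\delta)$. By Lemmas \ref{lem:family} and \ref{lem:tempered}, Proposition \ref{prop:rigid} applies with $\nu=\im\lambda$. Thus $F|_0\sq\cong M_0(\delta)$.

The module $M_0(\lambda,Q,\phi)$ is nonzero, semisimple, and generated by $r(\Vmin)$. So it lies in $r(F|_0)$, and each of its irreducible summands contains a minimal $K$-type of $V$. By Lemma \ref{lem:spherical}, each summand is isomorphic to $M_0(\delta)$. There is only one summand, because $\mu$ occurs in $M_0(\delta)$ and occurs only once in $F|_0$. Hence $M_0(\lambda,Q,\phi)\cong M_0(\delta)$.

Finally, the target of $r$ is semisimple, so it has a projection onto $M_0(\lambda,Q,\phi)$. Composing $r$ with this projection gives a homomorphism on $\widetilde M_0$ that is already surjective on $F|_0$.
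\end{proof}

\begin{remark}
The proof characterizes $M_0(\lambda,Q,\phi)$ as the only irreducible subquotient of $F|_0$ that contains a minimal $K$-type of $V$. It also applies to the subfamily $F'=\U\g_t\cdot\Vmin$ of $F$. Every irreducible quotient of $F'|_0$ contains a minimal $K$-type, so by multiplicity one $F'|_0$ has exactly one irreducible quotient, namely $M_0(\delta)$.
\end{remark}

\subsection{Sections of the limit sheaf}\label{subsec:sections}

In \cite{Yu} the quotient is presented as the space of sections of an equivariant sheaf on the subvariety $K\times_{K^\chi}\overline Z$ of a twisted cotangent bundle. On the fiber $\overline Z$, that sheaf is described as the one generated by the minimal types, which is our $\V$. Its space of sections is therefore $\Ind_\chi\Gamma(X,\V)$. We now show that this is the module $M_0(\lambda,Q,\phi)$ above.

Write $\sigma$ for the $K^\chi$-module $V_Z$. By Theorem \ref{thm:main}, it is irreducible and $V\cong M(\chi,\sigma)$.

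\begin{lemma}\label{lem:Z}
The $K^\chi$-module $\Gamma(Z,\varphi|_Z)$ embeds in $E(\sigma)$.
\end{lemma}

\begin{proof}
Put $\fn=\fn_x$, and let $T$ be the centralizer of $\fc$ in $K$. It is a Levi factor of the stabilizer of $x$. The conormal space of $Q$ at $x$ is $\fs\cap\fn$. For a homogeneous bundle $\mathcal E$ on $Q$, the multiplicity of $\mu$ in $H^p(Q,\mathcal E)$ is $\dim H^p(\fk\cap\fn,\mu^*\otimes\mathcal E_x)^T$. The standard sheaf has no higher cohomology on $Q$, because $j$ is affine and $\lambda$ is dominant. Taking Euler characteristics along its filtration by order gives the Blattner formula
\begin{equation}\label{eq:Blattner}
 V|_K=\Ind_T^K\Big(\varphi_x\otimes S(\fs\cap\fn)^*\otimes\sum_p(-1)^p\textstyle\bigwedge^p(\fk\cap\fn)^*\Big).
\end{equation}
All multiplicities here are finite, since $\rho+\theta\rho$ is negative on the weights of $\fs\cap\fn$.

Let $\fn'$ be the sum of the root spaces of $\fn$ outside $\fl$. On $\fn'\cap\theta\fn'$, the operator $\operatorname{ad}\chi$ is invertible and anticommutes with $\theta$. This gives a $T$-isomorphism
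\begin{equation}\label{eq:swap}
 \fk\cap\fn'\cong\fs\cap\fn'.
\end{equation}
The remaining roots of $\fn'$ are permuted by $-\theta$, so their sum vanishes on $\fc\cap\fk$. Thus on $\fc\cap\fk$ we have $\rho-\rho_L=-\tr_{\fs\cap\fn'}$, where $\rho_L$ is the analogue of $\rho$ for $L$.

Now $Z$ is a $K^\chi$-orbit in the flag variety $L\cdot x$ of $L$, with conormal space $\fs\cap\fn\cap\fl$. The last identity says that $\phi_L=\varphi|_Z\otimes(\det N_Z)^{-1}$ is compatible with $\lambda_+-\rho_L$. So $(\lambda_+,Z,\phi_L)$ is a basic triple for $L_\R$, and its standard module $V'$ contains $\Gamma(Z,\varphi|_Z)$. By \eqref{eq:swap}, the contributions of $\fn'$ to \eqref{eq:Blattner} cancel. Comparing with the same formula for $V'$, we get $V|_K\cong\Ind_{K^\chi}^KV'$.

By Lemma \ref{lem:tempered} and Theorem \ref{thm:Vogan}, some composition factor $E(\tau)$ of $V'$ contains $\sigma$. A minimal $K$-type $\mu$ of $V$ then satisfies
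\[
 \mu\subset\Ind_{K^\chi}^K\sigma\subset M(\chi,\tau)|_K\subset V|_K .
\]
So $\mu$ is minimal in $M(\chi,\tau)$, and by Theorem \ref{thm:MHA}(2) it occurs in $\Ind_{K^\chi}^K\tau$. Multiplicity one forces $\tau=\sigma$. Since $\Ind_{K^\chi}^KE(\sigma)$ is already all of $V|_K$, we conclude that $V'=E(\sigma)$.
\end{proof}

The last step is a one-parameter subgroup argument, as in the Hilbert--Mumford criterion (\cite{MFK}).

\begin{proposition}
We have $\Gamma(X,\V)=V_Z$. Hence $M_0(\lambda,Q,\phi)=\Ind_\chi\Gamma(X,\V)$, and $r$ itself is the quotient map.
\end{proposition}

\begin{proof}
Fix a maximal torus of $K^\chi$ and a basis of weight vectors $w_n$ of $V_Z$, with weights $\nu_n$. Let $f\in\Gamma(X,\V)$ be a weight vector of weight $\nu$, and choose $z\in Z$ with $f(z)\neq0$. For a cocharacter $\gamma$, the limit $z_0=\lim_{a\to0}\gamma(a)z$ exists in $X$. Near $z_0$ we have $f=\sum g_nw_n$ with regular functions $g_n$. Evaluating at $\gamma(a)z$ and translating back to $z$ gives
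\[
 a^{-\langle\nu,\gamma\rangle}f(z)=\sum_n g_n(\gamma(a)z)\,a^{-\langle\nu_n,\gamma\rangle}w_n(z).
\]
Letting $a\to0$, we find $\langle\nu,\gamma\rangle\leq\max_n\langle\nu_n,\gamma\rangle$. This holds for all $\gamma$, so $\nu$ lies in the convex hull of the $\nu_n$. With $\rho_c$ taken for $K^\chi$, it follows that
\[
 |\nu+2\rho_c|\leq\max_n|\nu_n+2\rho_c|=|\sigma|.
\]
Thus every $K^\chi$-type in $\Gamma(X,\V)$ has norm at most $|\sigma|$. By Lemma \ref{lem:Z} and Theorem \ref{thm:Vogan}, the only such type is $\sigma$, and it occurs once.
\end{proof}

\subsection{Examples}

If $\lambda_-=0$, then $\chi=0$, $Z=Q$ and $V_Z=\Vmin$. The quotient is the minimal $K$-type with $\fs$ acting by zero. This covers discrete series and their limits. It also covers the spherical principal series of $SL(2,\R)$ with $\lambda=0$. There $Q=\C^\times\subset\mathbb{P}^1$ and $\V=\OO_{\mathbb{P}^1}$, and the quotient is the trivial representation.

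For $G_\R=SL(2,\C)$ and $\chi\neq0$, the group $K^\chi_\R$ is a circle, with characters indexed by integers $n$. When $n\neq0$, the modules $M_0(\chi,n)$ and $M_0(\chi,-n)$ are not isomorphic, although they have the same $K$-types and the same support in $\fs^*$. These two invariants therefore cannot identify the limit of a family, which is why Proposition \ref{prop:rigid} uses the whole spherical function.

\end{document}
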